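\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TX}{\widetilde{X}}
\newcommand{\TE}{\widetilde{E}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pd}{pd}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
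\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Noncommutative resolutions of non-reductive quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group in characteristic zero acting on a smooth affine variety $X$, and let $H\subset G$ be a closed subgroup containing a maximal unipotent subgroup. We prove that $\kk[X]^H$ has a noncommutative resolution. For $H=G$ this is a theorem of \v Spenko and Van den Bergh. We obtain resolutions of all algebras of covariants, of branching and tensor product algebras, and of the cones over all GIT quotients of flag varieties.
\end{abstract}

\maketitle

\section{Introduction}

A singular variety can often be resolved by a category that is smaller and more explicit than the derived category of a geometric resolution. Kuznetsov \cite{K} formalized this in the notion of a categorical resolution. He also asked when such a resolution is the derived category of an algebra, as happens for the crepant resolutions of Van den Bergh \cite{V}.

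Let $R$ be a finitely generated commutative algebra. By a \emph{noncommutative resolution} of $R$ we mean a finite $R$-algebra $\Lambda$ of finite global dimension with an idempotent $e$ such that $e\Lambda e=R$. It gives adjoint functors
$$
\pi^*=-\otimes^{\mathsf L}_R e\Lambda:\D^{\mathrm{perf}}(R)\to\D^b(\Lambda),
\qquad
\pi_*=(-)e:\D^b(\Lambda)\to\D^b(R)
$$
with $\pi_*\pi^*\cong\mathrm{id}$. If $R$ is a domain, we call the resolution \emph{birational} when $\Lambda$ is an order in a matrix algebra over the fraction field. We do not require $\Lambda$ to be reflexive.

There are two general sources of such algebras. One is a tilting bundle on a resolution of singularities. It was used in \cite{K} for cones over Grassmannians of lines and for Pfaffian varieties, and in \cite{BLV,WZ} for determinantal and related varieties. The other is the theorem of \v Spenko and Van den Bergh \cite[Theorem 1.3.1]{SV} that $\kk[X]^G$ has a noncommutative resolution whenever $X$ is smooth and affine and $G$ is reductive.

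Many classical rings of invariants involve non-reductive groups. The oldest example is the algebra of covariants $\kk[X]^U$, where $U\subset G$ is a maximal unipotent subgroup. For $G=\mathrm{SL}_n$ it is covered by \cite{SV}, because $\Spec\kk[G/U]$ is a reductive quotient of a vector space. For general $G$ the method of \cite{SV} does not apply, since taking $U$-invariants is not exact.

The goal of this paper is to treat all $G$. Let $B=TU$ be a Borel subgroup, whose roots we take to be negative. Then $\kk[X]^U=\bigoplus_\mu\kk[X]^U_{-\mu}$, with $\mu$ running over the dominant weights. A monoid of dominant weights is \emph{normal} if it is the intersection of a subgroup of the weight lattice with a rational polyhedral cone contained in the dominant cone.

\begin{theo}\label{theo1}
Let $G$ be a connected reductive group, $X$ a smooth affine $G$-variety, and $\Sigma$ a normal monoid of dominant weights. Then
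$$
R_\Sigma=\bigoplus_{\mu\in\Sigma}\kk[X]^U_{-\mu}
$$
has a noncommutative resolution. In particular, so does $\kk[X]^H$ for every closed subgroup $H\supset U$.
\end{theo}

We deduce this from a more precise statement. Given dominant weights $\psi_1,\dots,\psi_m$, let $E$ be the affine space with $B$-action whose coordinates are $B$-eigenvectors of these weights. Put $\TX=G\times^B(X\times E)$.

\begin{theo}\label{theo2}
There is a $G$-equivariant tilting bundle $\CT$ on $\TX$, having $\CO_{\TX}$ as a direct summand, such that the thick subcategory generated by $\CT$ in $\D^b_G(\TX)$ is admissible. The algebra $\Lambda=\End_{\TX}(\CT)^G$ is a noncommutative resolution of $\kk[X\times E]^B$.
\end{theo}

The theorems concern existence only. The resolutions are in general neither crepant nor minimal, and we prove nothing about the minimality and uniqueness conjectures of \cite{K}.

The bundle $\CT$ comes from a tilting module in van der Kallen's highest weight category of $B$-modules. Samokhin and van der Kallen \cite{SK} used this category to construct exceptional collections on flag varieties. This part of our argument is a direct combination of theorems of van der Kallen, Mathieu and Ringel.

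The main new point is admissibility. As in \cite{SV} and in the work of Halpern-Leistner and Sam \cite{HS}, we resolve the structure sheaves of attracting sets in order to move weights into a zonotope. On $\TX$, however, these resolutions also contain terms that move weights \emph{away} from the zonotope. Such terms are supported on smaller Schubert varieties. We show that the total displacement is therefore bounded independently of the size of the zonotope, and that a large zonotope absorbs it.

The paper is organized as follows. Section~\ref{prelim} collects background. In section~\ref{tilt} we construct the tilting bundles, and in section~\ref{windows} we prove admissibility. Section~\ref{ncr} completes the proofs of both theorems. Sections~\ref{cov} and~\ref{cones} treat algebras of covariants and cones.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
The field $\kk$ is algebraically closed of characteristic zero. Replacing $G$ by a finite central cover, we assume that it is the product of a torus and a simply connected semisimple group.

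We denote by $\XX$ the weight lattice, by $\XX^+$ the dominant weights, and by $W$ the Weyl group with its Bruhat order. We fix a rational $W$-invariant Euclidean product on $\XX_\RR$. A weight $\mu$ also denotes the corresponding one-dimensional $B$-module. For a $B$-module $M$, the $G$-equivariant bundle on $G/B$ with fibre $M$ at the base point is $\CL(M)$. Thus $\CL(\mu)$ has weight $u\mu$ at $uB$, and it is globally generated for dominant $\mu$. Put $\ell=\dim G/B$.

We write $\D^b_H(Z)$ for the bounded derived category of $H$-equivariant coherent sheaves on $Z$. The brackets $\langle\,\cdot\,\rangle$ denote the generated thick subcategory.

Since $H^\bullet(B,M)=H^\bullet(\operatorname{Lie}U,M)^T$, the Chevalley--Eilenberg complex gives, for every dominant $\lambda\in\XX_\RR$ and every rational $B$-module $M$,
\begin{equation}\label{bvan}
H^\bullet(B,M)=0\quad\text{if $(\lambda,\gamma)>0$ for all weights $\gamma$ of $M$.}
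\end{equation}

\subsection{Semiorthogonal decompositions}

\begin{lemma}\label{sod}
Let $\CA$ be a thick subcategory of an idempotent complete triangulated category $\D$. If $\CA$ and $\CA^\perp$ generate $\D$ as a thick subcategory, then $\CA$ is right admissible.
\end{lemma}
\begin{proof}
The objects $F$ that fit in a triangle $A\to F\to A'$ with $A\in\CA$ and $A'\in\CA^\perp$ form a triangulated subcategory. The triangle is functorial in $F$, so an idempotent of $F$ splits it. Hence this subcategory is thick.
\end{proof}

\begin{lemma}\label{gen}
Let $Z$ be a smooth affine $B$-variety. Every equivariant coherent sheaf $\CF$ on $Z$ has a left resolution by sheaves $\CO_Z\otimes M_i$, where the $M_i$ are finite-dimensional $B$-modules. For any such resolution,
$$
\CF\in\langle\CO_Z\otimes\beta\mid\text{$\beta$ is a weight of some $M_i$}\rangle.
$$
\end{lemma}
\begin{proof}
The resolution exists because $B$ acts locally finitely on sections. Equivariant $\Ext$ groups between sheaves vanish above degree $\dim Z+\dim U$. Thus $\CF$ is a direct summand of a sufficiently long stupid truncation of the resolution. Each $M_i$ is filtered by characters.
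\end{proof}

\subsection{Schubert varieties}
Let $S_u\subset G/B$ be the closure of the cell $BuB/B$, and put $D_u(M)=\RG(S_u,\CL(M))$. For a reduced expression $u=s_1\cdots s_n$, the Bott--Samelson resolution gives $D_u\cong D_{s_1}\cdots D_{s_n}$. For dominant $\kappa$, the complex $D_u(\kappa)$ is a module that depends only on $u\kappa$. We denote it by $\nabla_{u\kappa}$. For a simple reflection $s$, the complex $D_s\nabla_\mu$ is either $\nabla_\mu$ or $\nabla_{s\mu}$. See \cite[II.14]{J} and \cite{vdK2}.

\begin{lemma}\label{hull}
For every $\mu\in\XX$, the weights of the cohomology of $D_u(\mu)$ lie in $\conv\{v\mu\mid v\le u\}$.
\end{lemma}
\begin{proof}
For a simple reflection this is the computation of the cohomology of a line bundle on $\mathbb P^1$. Apply it successively along a reduced expression of $u$.
\end{proof}

\begin{lemma}\label{cell}
Let $\CF,\CF'$ be $B$-equivariant coherent sheaves on $S_u$ whose restrictions to the open cell are isomorphic. Then in $\D^b_B(G/B)$
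$$
\CF\in\langle\CF',\ \CO_{S_v}\otimes\beta\mid v<u,\ \beta\in\XX\rangle.
$$
\end{lemma}
\begin{proof}
Suppose that two equivariant sheaves $\CF,\CF'$ are identified over an invariant open subset with embedding $j$. The kernel of the difference map $\CF\oplus\CF'\to j_*j^*\CF$ maps to both sheaves, with kernels and cokernels supported on the complement.

So it suffices to show that a sheaf supported on a closed $B$-stable subset $S$ belongs to $\langle\CO_{S_v}\otimes\beta\mid S_v\subset S\rangle$. After filtering the sheaf, we may assume that it lives on the reduced scheme $S$. On a cell that is open in $S$, it is filtered by twists of the structure sheaf by characters. Extend this filtration to $S$, and apply the first paragraph and induction on the number of cells.
\end{proof}

\subsection{Representations of the Borel subgroup}
For distinct weights, write $\mu\prec\nu$ if either $|\mu|<|\nu|$, or $\mu=v\kappa$ and $\nu=w\kappa$ with $\kappa$ dominant and $v<w$. We use the following two results.

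\begin{theorem}[van der Kallen \cite{vdK1,vdK2}; see also \cite{SK}]\label{hw}
The $B$-modules form a highest weight category for the order $\prec$, with costandard objects $\nabla_\mu$. The standard object $\Delta_\mu$ is dual to a submodule of $\nabla_{-\mu}$. In particular:
\begin{enumerate}
\item $\Delta_\mu$ and $\nabla_\mu$ contain the weight $\mu$ once, and their other weights precede $\mu$ and lie in $\conv(W\mu)$;
\item $\Ext^i_B(\Delta_\mu,\nabla_\nu)=0$ unless $i=0$ and $\mu=\nu$;
\item $\Ext^1_B(\Delta_\mu,\Delta_\nu)=0$ unless $\mu\prec\nu$;
\item a finite-dimensional module $M$ with $\Ext^1_B(\Delta_\mu,M)=0$ for all $\mu$ is filtered by costandard objects.
\end{enumerate}
\end{theorem}

\begin{theorem}[Mathieu \cite{M}; see also \cite{vdK2}]\label{mathieu}
If $\psi$ is dominant, then $\nabla_\mu\otimes\psi$ is filtered by costandard objects.
\end{theorem}

\begin{corollary}\label{tensor}
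If $M$ is filtered by costandard objects, then so is $M\otimes\psi\otimes V$ for every dominant $\psi$ and every finite-dimensional $G$-module $V$.
\end{corollary}
\begin{proof}
By Theorem~\ref{mathieu} it suffices to consider $\nabla_{u\kappa}\otimes V=D_u(\kappa\otimes V)$. Irreducible $G$-modules are costandard by the Borel--Weil theorem. So $\kappa\otimes V$ is filtered by costandard objects, and $D_u$ takes costandard objects to costandard objects.
\end{proof}

\subsection{Global dimension}

\begin{lemma}\label{gldim}
Let $R$ be a finitely generated commutative $\kk$-algebra and $\Lambda$ a finite $R$-algebra. If every finitely generated $\Lambda$-module has finite projective dimension, then $\Lambda$ has finite global dimension.
\end{lemma}
\begin{proof}
The global dimension is the supremum of the projective dimensions of the simple modules, and each simple module is killed by a maximal ideal $\mathfrak m\subset R$. By Noetherian induction it suffices, for each prime $\mathfrak p$, to find a bound valid for $\mathfrak m$ in a dense open subset of $\Spec R/\mathfrak p$.

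Let $\bar\Lambda$ be the image of $\Lambda$ in the maximal semisimple quotient of $\Lambda\otimes_R\kk(\mathfrak p)$. Over a dense open subset, $R/\mathfrak p$ is smooth, $\bar\Lambda$ is free over it with nondegenerate trace form, and the kernel of $\Lambda/\mathfrak p\Lambda\to\bar\Lambda$ is nilpotent. There every simple module killed by $\mathfrak m$ is a summand of $\bar\Lambda/\mathfrak m\bar\Lambda$. After localizing at $\mathfrak m$, the Koszul complex on regular parameters of $R/\mathfrak p$ bounds its projective dimension by $\pd_\Lambda\bar\Lambda+\dim R$.
\end{proof}

\section{Tilting bundles}\label{tilt}

Fix the data of Theorem~\ref{theo2}. For $n\in\ZZ_{\ge0}^m$ write $n\psi=\sum n_j\psi_j$. Since $G$ acts on $X$, we have
$$
\TX\cong X\times\TE,\qquad
\TE=\Spec_{G/B}\bigoplus_{n}\CL(n\psi).
$$
Denote by $q:\TE\to G/B$ and $p:\TX\to G/B$ the projections, which are smooth and affine. The bundles $\CL(\psi_j)$ are globally generated, so $\TX$ is projective over an affine variety. Hence
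$$
R=\kk[X\times E]^B=\Gamma(\TX,\CO)^G
$$
is finitely generated. Put $\CO(M)=p^*\CL(M)$ and $\D=\D^b_G(\TX)\cong\D^b_B(X\times E)$. By Lemma~\ref{gen}, the line bundles $\CO(\mu)$ generate $\D$.

A vector bundle on $\TX$ is \emph{tilting} if it generates $\D^b(\TX)$ and has no higher self-extensions. Both conditions disregard the $G$-action.

\begin{proposition}\label{tilting}
Let $\Omega\subset\XX_\RR$ be a $W$-invariant polytope with $0$ in its interior. For every integer $r\gg0$ there is an equivariant tilting bundle $\CT$ on $\TX$, with $\CO_{\TX}$ as a direct summand, such that in $\D$
$$
\langle\CT\rangle=\langle\CO(\mu)\mid\mu\in r\Omega\cap\XX\rangle.
$$
\end{proposition}
\begin{proof}
Put $\Pi=r\Omega\cap\XX$. By Theorem~\ref{hw}(1), the characters in $\Pi$ and the modules $\nabla_\mu$ with $\mu\in\Pi$ generate the same triangulated category. By part (2), a module $M$ with weights in $\Pi$ therefore satisfies $\Ext^\bullet_B(\Delta_\nu,M)=0$ for $\nu\notin\Pi$.

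We follow Ringel's construction \cite{R}. For $\mu\in\Pi$, start with $M=\Delta_\mu$. Choose a maximal $\nu$ with $\Ext^1_B(\Delta_\nu,M)\ne0$, and replace $M$ by the universal extension
$$
0\to M\to M'\to\Delta_\nu\otimes\Ext^1_B(\Delta_\nu,M)\to0.
$$
Necessarily $\nu\in\Pi$ and $\nu\prec\mu$. By part (3), this step removes $\nu$ from the set of weights with nonzero $\Ext^1$ and adds only smaller weights. So the process stops. By part (4), the resulting module $M_\mu$ has both a standard and a costandard filtration. Its weights are $\mu$, with multiplicity one, and smaller elements of $\Pi$. In particular $M_0=\kk$.

Put $M=\bigoplus_{\mu\in\Pi}M_\mu$ and $\CT=\CO(M)$. The equality of subcategories follows by triangularity. For every finite-dimensional $G$-module $V$ and every $i>0$, Corollary~\ref{tensor} and Theorem~\ref{hw}(2) give
$$
\bigl(H^i(G/B,\CL(M^*\otimes M\otimes n\psi))\otimes V\bigr)^G
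=\Ext^i_B(M,M\otimes n\psi\otimes V)=0.
$$
Since $V$ is arbitrary,
$$
\Ext^i_{\TX}(\CT,\CT)=\kk[X]\otimes\bigoplus_nH^i(G/B,\CL(M^*\otimes M\otimes n\psi))=0.
$$
Finally, let $\CL(\kappa)$ be very ample. For $r\gg0$ the set $\Pi$ contains $0,\kappa,\dots,\ell\kappa$. The corresponding line bundles generate $\D^b(G/B)$. Their pullbacks generate $\D^b(\TX)$, because $p$ is affine and $\TX$ is smooth.
\end{proof}

\section{Admissible windows}\label{windows}

In this section we choose $\Omega$ so that the subcategory in Proposition~\ref{tilting} is admissible.

\subsection{Attracting sets}
Let $V\subset\kk[X]$ be a finite-dimensional $G$-submodule generating the algebra. Let $\Theta$ be the finite set consisting of the weights of $V$ and all the weights $u\psi_j$. For dominant $\lambda\in\XX_\RR$ put
$$
\Theta_\lambda=\{\theta\in\Theta\mid(\lambda,\theta)<0\}.
$$
Let $\Gamma_\lambda$ be the set of sums of one or more elements of $\Theta_\lambda$ and any number of negative roots, with repetitions allowed. Then $(\lambda,\beta)<0$ for all $\beta\in\Gamma_\lambda$.

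Let $I_\lambda\subset\kk[X]$ be the ideal generated by the weight spaces $V_\theta$ with $\theta\in\Theta_\lambda$. It is $B$-stable. Its zero scheme $X_\lambda$ satisfies $(\lambda,\gamma)\ge0$ for all weights $\gamma$ of $\kk[X_\lambda]$. Choose a cocharacter having the same signs on $\Theta$ as $\lambda$. Then $I_\lambda$ is generated by all functions of negative weight for this cocharacter. Thus $X_\lambda$ is an attracting scheme, and it is smooth by \cite{BB}.

\begin{lemma}\label{ideal}
In $\D^b_B(X)$ we have $I_\lambda\in\langle\CO_X\otimes\beta\mid\beta\in\Gamma_\lambda\rangle$.
\end{lemma}
\begin{proof}
Call a finitely generated $B$-equivariant $\kk[X]$-module $N$ \emph{negative} if, for every closed point $x$, all characters of the stabilizer $T_x$ occurring in $\Tor_\bullet(N,\kk(x))$ are restrictions of elements of $\Gamma_\lambda$.

The fibre $I_\lambda\otimes\kk(x)$ is spanned by the generators of $I_\lambda$. For $x\notin X_\lambda$ there are no higher $\Tor$ groups. For $x\in X_\lambda$, smoothness gives $\Tor_i(I_\lambda,\kk(x))=\bigwedge^{i+1}(I_\lambda\otimes\kk(x))$. So $I_\lambda$ is negative.

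Let $N$ be negative. The subspace $N'=\bigoplus_{\beta\in\Gamma_\lambda}N_\beta$ is a $B$-submodule, and we claim that it generates $N$. Otherwise the support of $N/\kk[X]N'$ contains a closed orbit $Tx$. The module $N$ surjects onto the sections of $N|_{Tx}$, which form the $T$-module induced from $N\otimes\kk(x)$. So each $N_\beta$ surjects onto the eigenspace of $N\otimes\kk(x)$ with character $\beta|_{T_x}$. Hence $N'$ spans $N\otimes\kk(x)$, a contradiction.

Choose a finite-dimensional $B$-submodule $M\subset N'$ generating $N$. The kernel of $\kk[X]\otimes M\to N$ is negative by the long exact sequence of $\Tor$. Iterating gives a resolution to which Lemma~\ref{gen} applies.
\end{proof}

For $u\in W$ let $J(u,\lambda)=\{j\mid(\lambda,u\psi_j)<0\}$. Let $\TE_{u,\lambda}\subset q^{-1}(S_u)$ be the subbundle on which the coordinates with indices in $J(u,\lambda)$ vanish. Consider the $B$-equivariant sheaves
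$$
\CF(u,\nu)=p^*\CO_{S_u}\otimes\nu,\qquad
\CN(u,\lambda)=\CO_{X_\lambda\times\TE_{u,\lambda}}
$$
on $\TX$. In the first formula the twist is by a character of $B$, not by the line bundle $\CO(\nu)$.

\begin{proposition}\label{moves}
There is a finite set $F\subset\XX$ such that, for every $u\in W$ and every dominant $\lambda\in\XX_\RR$, the kernel of $\CF(u,0)\to\CN(u,\lambda)$ belongs to the thick subcategory of $\D^b_B(\TX)$ generated by
\begin{enumerate}
\item[(a)] the sheaves $\CF(u,\beta)$ with $\beta\in F$ and $(\lambda,\beta)<0$;
\item[(b)] the sheaves $\CF(v,\beta)$ with $\beta\in F$ and $v<u$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $I'$ be the ideal of $\TE_{u,\lambda}$ in $q^{-1}(S_u)$. The kernel in question has a filtration with factors $I_\lambda\boxtimes q^*\CO_{S_u}$ and $\CO_{X_\lambda}\boxtimes I'$.

The terms of the Koszul resolution of $I'$ are sums of sheaves $q^*(\CO_{S_u}\otimes\CL(\psi_J))$, where $J\subset J(u,\lambda)$ is nonempty and $\psi_J=\sum_{j\in J}\psi_j$. On the open cell of $S_u$, the bundle $\CL(\psi_J)$ is equivariantly isomorphic to $\CO\otimes u\psi_J$, and $u\psi_J\in\Gamma_\lambda$. By Lemmas~\ref{cell} and~\ref{ideal}, the kernel therefore lies in
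$$
\langle\CF(u,\beta),\ \CF(v,\beta')\mid\beta\in\Gamma_\lambda,\ v<u,\ \beta'\in\XX\rangle.
$$
Only finitely many of these generators are needed. Both the kernel and $\Gamma_\lambda$ depend only on the pair $(u,\Theta_\lambda)$, and there are finitely many such pairs.
\end{proof}

Enlarge $F$ so that it contains the roots, spans $\XX_\RR$, and is stable under $W$ and under $-1$. Define a zonotope and its support function by
$$
\Omega=\sum_{\beta\in F}[0,\beta],\qquad
h(\lambda)=\max_{x\in\Omega}(\lambda,x)=\sum_{\beta\in F}\max\{0,(\lambda,\beta)\}.
$$
Then $\Omega$ is $W$-invariant, centrally symmetric, and has $0$ in its interior. For an integer $r\ge1$ put
$$
\D_r=\langle\CO(\mu)\mid\mu\in r\Omega\cap\XX\rangle\subset\D.
$$
Let $\Ind:\D^b_B(\TX)\to\D$ be the pushforward along the smooth proper morphism $[\TX/B]\to[\TX/G]$. It is right adjoint to restriction. Flat base change and inversion in $G$ give
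\begin{equation}\label{ind}
\Ind\CF(u,\nu)\cong\CO(D_{u^{-1}}(\nu)).
\end{equation}

\begin{lemma}\label{orth}
If $\lambda$ is dominant and $(\lambda,\nu)>rh(\lambda)$, then $\Ind(\CN(u,\lambda)\otimes\nu)\in\D_r^\perp$ for all $u$.
\end{lemma}
\begin{proof}
Let $\mu\in r\Omega\cap\XX$. By adjunction, we must prove that the complex
$$
\nu\otimes\kk[X_\lambda]\otimes\bigoplus_nD_u(n\psi-\mu)
$$
has no $B$-cohomology. Here the sum is over those $n$ with $n_j=0$ for $j\in J(u,\lambda)$.

For $v\le u$ the difference $v\psi_j-u\psi_j$ is a sum of positive roots, since $\psi_j$ is dominant. So $(\lambda,v\psi_j)\ge0$ for $j\notin J(u,\lambda)$. Also $(\lambda,v\mu)\le rh(\lambda)$, since $\Omega$ is $W$-invariant. By Lemma~\ref{hull}, every weight $\gamma$ in the cohomology of the complex satisfies
$$
(\lambda,\gamma)\ge(\lambda,\nu)-rh(\lambda)>0.
$$
Now apply \eqref{bvan}.
\end{proof}

\subsection{Convex geometry}
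Lemma~\ref{orth} is available only for dominant $\lambda$. So we first move weights into the larger polyhedron
$$
K_r=r\Omega-\sum_{\alpha>0}\RR_{\ge0}\,\alpha=rK_1.
$$
The function $(\lambda,-)$ is bounded above on $K_r$ exactly when $\lambda$ is dominant, and its maximum is then $rh(\lambda)$. Let $d_r(\nu)$ be the distance from $\nu$ to $K_r$.

\begin{lemma}\label{step}
Let $\nu\notin K_r$, let $z\in K_r$ be the nearest point, and put $\lambda=\nu-z$. Then $\lambda$ is dominant and $(\lambda,\nu)>rh(\lambda)$. Moreover, $d_r(\nu+\beta)<d_r(\nu)$ for all $\beta\in F$ with $(\lambda,\beta)<0$.
\end{lemma}
\begin{proof}
The point $z$ maximizes $(\lambda,-)$ on $K_r$, which gives the first two claims. Write $z=\sum_{\gamma\in F}c_\gamma\gamma-a$, with $0\le c_\gamma\le r$ and $a$ in the cone of positive roots. Maximality forces $c_\beta=0$. Hence $z+\beta\in K_r$, and its distance from $\nu+\beta$ is $|\lambda|$. It is not the nearest point to $\nu+\beta$, because it does not maximize $(\lambda,-)$.
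\end{proof}

\begin{lemma}\label{discrete}
There is an integer $D>0$ such that $D\,d_r(\nu)^2\in\ZZ$ for all $\nu\in\XX$ and all integers $r\ge1$.
\end{lemma}
\begin{proof}
The vertices of the pointed rational polyhedron $K_1$ lie in $\XX$. Suppose that the point of $K_r$ nearest to $\nu$ is in the relative interior of $r\Phi$, where $\Phi$ is a face of $K_1$. Let $x$ be a vertex of $\Phi$. Then $d_r(\nu)$ is the length of the projection of $\nu-rx\in\XX$ to the space orthogonal to $\Phi$. Only finitely many projections occur, and they are rational.
\end{proof}

\begin{lemma}\label{absorb}
For every $C>0$ there is $r_0$ with the following property. If $r\ge r_0$ and $\nu\in K_r$ is at distance at most $C$ from the dominant cone, then $\nu\in r\Omega$.
\end{lemma}
\begin{proof}
The polytope $\Omega$ is cut out by finitely many inequalities $(\mu,-)\le h(\mu)$. Fix one such $\mu$. If it is dominant, then $(\mu,\nu)\le rh(\mu)$ because $\nu\in K_r$.

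Otherwise let $\lambda\in W\mu$ be dominant, and write $\lambda-\mu=\sum c_\alpha\alpha$, with $\alpha$ simple and $c_\alpha\ge0$. Since $(\lambda,\lambda-\mu)>0$, some $\alpha$ has $c_\alpha>0$ and $(\lambda,\alpha)>0$. For small $t>0$, the vector $\lambda'=\lambda-t\alpha$ is dominant and $\lambda'-\mu$ is a nonnegative combination of simple roots.

The convex function $h$ takes the same value at $\lambda$ and $s_\alpha\lambda$. It is not affine on the segment between them, because its summand $\max\{0,(-,\alpha)\}$ is not. Therefore $h(\lambda')<h(\lambda)=h(\mu)$. It follows that
$$
(\mu,\nu)=(\lambda',\nu)-(\lambda'-\mu,\nu)\le rh(\lambda')+C|\lambda'-\mu|\le rh(\mu)
$$
once $r$ exceeds a bound that does not depend on $\nu$.
\end{proof}

\subsection{Admissibility}

\begin{theorem}\label{adm}
For $r\gg0$ the subcategory $\D_r\subset\D$ is admissible.
\end{theorem}
\begin{proof}
Call a pair $(u,\nu)\in W\times\XX$ \emph{good} if $\Ind\CF(u,\nu)\in\langle\D_r^\perp,\D_r\rangle$. If $\nu\in r\Omega$, then $(u,\nu)$ is good by \eqref{ind} and Lemma~\ref{hull}.

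If $\nu\notin K_r$, take $\lambda$ as in Lemma~\ref{step}. Define the \emph{successors} of $(u,\nu)$ to be
\begin{enumerate}
\item[(a)] the pairs $(u,\nu+\beta)$ with $\beta\in F$ and $(\lambda,\beta)<0$;
\item[(b)] the pairs $(v,\nu+\beta)$ with $\beta\in F$ and $v<u$.
\end{enumerate}
By Proposition~\ref{moves} and Lemma~\ref{orth}, such a pair is good if all its successors are good. Pairs with $\nu\in K_r$ have no successors.

Consider a chain of successors starting at $(u,\nu)$, where $\nu\in(r+1)\Omega$ is dominant. Let $b$ be an integer bounding the norm on $\Omega$, and hence on $F$. At the start $d_r\le b$. There are at most $\ell$ steps of type (b), and each increases $d_r$ by at most $b$. Steps of type (a) decrease $d_r$ by Lemma~\ref{step}. So $d_r\le(\ell+1)b$ along the whole chain. By Lemma~\ref{discrete}, each step of type (a) decreases $d_r^2$ by at least $1/D$. Thus the length of the chain is at most
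$$
N=\ell+D(\ell+1)^3b^2,
$$
and $N$ does not depend on $r$.

Every weight in the chain is therefore within distance $C=Nb$ of the dominant cone. Take $r_0$ from Lemma~\ref{absorb} and assume $r\ge r_0$. Whenever the chain reaches $K_r$, it reaches $r\Omega$, so its last pair is good. By induction on the maximal length of a chain, $(u,\nu)$ is good.

By \eqref{ind}, we have shown that $\CO(\nabla_\mu)\in\langle\D_r^\perp,\D_r\rangle$ for all weights $\mu\in(r+1)\Omega$. These objects generate $\D_{r+1}$ by Theorem~\ref{hw}(1). Hence
$$
\D_{r+1}\subset\langle\D_r^\perp,\D_r\rangle\qquad\text{for all $r\ge r_0$.}
$$
We have $\D_s^\perp\subset\D_r^\perp$ for $s\ge r$, and $\D=\bigcup_s\D_s$. Induction on $s$ gives $\D=\langle\D_r^\perp,\D_r\rangle$. So $\D_r$ is right admissible by Lemma~\ref{sod}. Since $\Omega=-\Omega$, derived duality preserves $\D_r$, so it is also left admissible.
\end{proof}

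\section{Noncommutative resolutions}\label{ncr}

\begin{proof}[Proof of Theorem~\ref{theo2}]
Take $r$ large enough for Proposition~\ref{tilting} and Theorem~\ref{adm}, and let $\CT$ be the resulting tilting bundle. Then $\langle\CT\rangle=\D_r$ is admissible.

Put $A=\End_{\TX}(\CT)$. It is finite over $\Gamma(\TX,\CO)$. It has finite global dimension, as does the endomorphism algebra of any tilting bundle on a smooth variety projective over an affine one \cite[Theorem 7.6]{HV}. Since $G$ is reductive, $\Lambda=A^G$ is finite over $R$. The summand $\CO_{\TX}$ of $\CT$ gives an idempotent $e$ with $e\Lambda e=R$.

The functor $\RHom_\D(\CT,-)$ takes $\CT$ to $\Lambda$ and vanishes on $\D_r^\perp$. By admissibility, it takes every object of $\D$ to a perfect complex of $\Lambda$-modules. In view of Lemma~\ref{gldim}, it remains to show that every finitely generated right $\Lambda$-module $M$ is in its image.

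The equivariant $A$-module $M\otimes_\Lambda A$ has $G$-invariants $M$. Resolve it by modules $V_i\otimes A$, where the $V_i$ are finite-dimensional $G$-modules. A sufficiently high syzygy is projective over $A$. By reductivity, it is an equivariant direct summand of some $V_i\otimes A$. We thus obtain a finite resolution $P_\bullet$ by such summands. Then $P_\bullet\otimes_A\CT$ is an object of $\D$. Since $\CT$ is tilting,
$$
\RHom_\D(\CT,P_\bullet\otimes_A\CT)\cong P_\bullet^G\cong M.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo1}]
Write
$$
\Sigma=\{\mu\in L\cap\XX^+\mid f_1(\mu)\ge0,\dots,f_n(\mu)\ge0\},
$$
where $L\subset\XX$ is a subgroup and $f=(f_1,\dots,f_n):\XX\to\ZZ^n$ is linear. Let $T'$ be the torus with character lattice $\XX\oplus\ZZ^n$, and put $G'=G\times T'$.

Let $G'$ act on the smooth variety $X'=\Spec\kk[L][y_1,\dots,y_n]$ through $T'$. The monomial $\mu\in L$ is given weight $(-\mu,0)$, and $y_i$ is given weight $(0,-\varepsilon_i)$, where $\varepsilon_i$ is the $i$-th basis vector. Let $B\times T'$ act on $\kk[\XX^+]$ so that the monomial $\mu$ has weight $(\mu;\mu,f(\mu))$. Then $(\kk[X']\otimes\kk[\XX^+])^{T'}=\kk[\Sigma]$, and so
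$$
\bigl(\kk[X\times X']\otimes\kk[\XX^+]\bigr)^{B\times T'}
=\bigoplus_{\mu\in\Sigma}(\kk[X]\otimes\mu)^B=R_\Sigma.
$$
The monoid $\XX^+$ is the product of the character group of $G$ and the free monoid on the fundamental weights. Accordingly $\Spec\kk[\XX^+]=X''\times E$. Here $X''$ is a torus on which $G'$ acts, and the coordinates of $E$ have dominant weights for $G'$. Apply Theorem~\ref{theo2} to the $G'$-variety $X\times X'\times X''$ and to $E$.

For the last assertion, recall that a closed subgroup $H\supset U$ is the common kernel of a group $L$ of characters of a parabolic subgroup $P\supset B$, see \cite[\S2]{P}. A $U$-invariant vector whose weight is a character of $P$ is a $P$-eigenvector. Hence $\kk[X]^H=R_{L\cap\XX^+}$.
\end{proof}

\section{Algebras of covariants}\label{cov}

As for reductive quotients, the resolution need not be birational for an arbitrary action. For algebras of covariants there is a simple sufficient condition.

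\begin{proposition}\label{bir}
Assume that $X$ is irreducible and that $\kk[X]$ contains an irreducible representation with regular highest weight. Then $\kk[X]^U$ has a birational noncommutative resolution.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{theo2} to $Z=X\times\Spec\kk[\XX^+]$, with no auxiliary torus. We have $\Lambda=(\kk[Z]\otimes\End_\kk M)^B$ for a $B$-module $M$. This algebra is torsion-free over $R=\kk[X]^U$, because $Z$ is integral.

Choose a nonzero $f\in\kk[X]^U_{-\mu}$ with $\mu$ regular. The corresponding invariant function on $Z$ is invertible exactly on $X_f\times T$. The stabilizer of the line $\kk f$ is $B$. So the local structure theorem \cite{BLuV} gives a $B$-equivariant isomorphism $X_f\cong B\times^TX_0$ with $X_0$ affine. Thus $X_f\times T$ is a principal $B$-bundle over $X_0=\Spec R_f$. By descent, $\Lambda_f$ is the endomorphism algebra of a vector bundle.
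\end{proof}

\subsection{Branching algebras}
Let $K\subset G$ be a connected reductive subgroup with maximal unipotent subgroup $U_K$. The graded components of $\kk[G]^{U_K\times U}$ are the multiplicity spaces for restriction from $G$ to $K$. This algebra contains an eigenvector with regular $K$-weight and one with regular $G$-weight. Their product has regular weight for $K\times G$. By Proposition~\ref{bir}, every branching algebra has a birational noncommutative resolution. The diagonal embedding $G\subset G^n$ gives the same conclusion for the algebra of tensor product multiplicities.

\subsection{The role of the reductive group}
Finite generation of the invariants is not enough for a resolution to exist. Let $Y=\Spec R$ be the cone over a smooth plane cubic $C$, and let $x,y$ be linear forms with no common zero on $C$. The smooth affine variety
$$
X=\{xs+yt=1\}\subset Y\times\mathbb A^2
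$$
is a $\mathbb G_a$-torsor over $Y\setminus\{0\}$, so $\kk[X]^{\mathbb G_a}=R$.

We use the argument of \cite{DITV}. Suppose that $\Lambda$ is a resolution of $R$, and localize at the vertex $\mathfrak m$. Then $\Lambda_{\mathfrak m}$ is semilocal of finite global dimension, so $G_0(\Lambda_{\mathfrak m})$ is finitely generated. This group surjects onto $G_0(R_{\mathfrak m})$, and hence onto $\operatorname{Cl}(R_{\mathfrak m})=\operatorname{Pic}(C)/\ZZ$. The last group is not finitely generated, a contradiction.

\section{Cones}\label{cones}

The normal affine horospherical $G$-varieties with a dense orbit are the spectra of the algebras $\bigoplus_{\mu\in\Sigma}H^0(G/B,\CL(\mu))$ with $\Sigma$ normal \cite{VP}. They include affine toric varieties and cones over flag varieties.

\begin{corollary}\label{quot}
Let $Y$ be such a variety, $K\subset G$ a reductive subgroup, not necessarily connected, and $X_0$ a smooth affine $K$-variety. Then $\kk[X_0\times Y]^K$ has a noncommutative resolution.
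\end{corollary}
\begin{proof}
Let $K$ act on $G$ by left translations. The quotient $X=(X_0\times G)/K$ is smooth and affine, and $G$ acts on it by right translations. For this variety $R_\Sigma=\kk[X_0\times Y]^K$.
\end{proof}

Take $X_0$ to be a point and $Y$ the cone over a flag variety.

\begin{corollary}
Let $\CL$ be an ample equivariant line bundle on $G/P$, and let $K\subset G$ be a reductive subgroup. Then the cone
$$
\Spec\bigoplus_{n\ge0}H^0(G/P,\CL^n)^K
$$
over the GIT quotient $(G/P)/\!\!/_{\CL}K$ has a noncommutative resolution.
\end{corollary}

No genericity of the linearization is needed, and the quotient may be singular. In particular, the corollary applies in every Dynkin type to the cones over weight varieties $(G/P)/\!\!/T$ and over the spaces $(G/P_1\times\dots\times G/P_n)/\!\!/G$ of configurations of flags.

\end{document}
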